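# The product conjecture for spectral sets fails with a one-dimensional factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a finite union of unit intervals $\Omega\subset\mathbb R$ and a finite union of unit squares $\Sigma\subset\mathbb R^2$ such that $\Omega\times\Sigma$ is spectral in $\mathbb R^3$, although $\Omega$ is neither spectral nor a tile. Hence the product conjecture of Greenfeld and Lev fails in $\mathbb R^m\times\mathbb R^n$ for every $(m,n)\ne(1,1)$. We also construct, for every $n\ge2$, a spectral product of $n$ planar sets in which no proper subproduct is spectral.

## 1. Introduction

A bounded set $\Omega\subset\mathbb R^m$ of positive measure is *spectral* if $L^2(\Omega)$ has an orthogonal basis of exponentials. A nonempty subset $A$ of a finite abelian group is spectral if $\mathbb C^A$ has an orthogonal basis of restrictions of characters. Such a set of characters is a *spectrum* of $A$.

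A product of spectral sets is spectral. Greenfeld and Lev [GL2] conjectured the converse: if $\Omega\times\Sigma\subset\mathbb R^m\times\mathbb R^n$ is spectral, then so are $\Omega$ and $\Sigma$.

### Previous results

The conjecture holds when one factor is an interval [GL1], a union of two intervals [K], or a convex polygon [GL2]. Further positive results are in [KLM, RV, KLLL].

Somlai [S] disproved it for $(m,n)=(3,3)$. He showed that $A\times B$ is spectral whenever $A\oplus B$ is a tiling of a finite abelian group, and took $A$ to be a non-spectral tile. Zhang [Z] has since found a non-spectral tile in $\mathbb Z_{60}\times\mathbb Z_{12}$. With Somlai's argument, this gives a counterexample for $(m,n)=(2,2)$, which is the best result known to us.

The case of a one-dimensional factor is listed as open in [KLLL]. To give a non-spectral factor in $\mathbb R$, Somlai's method would need a non-spectral tile in a cyclic group. By Łaba's theorem [Ł], no such tile exists if the Coven–Meyerowitz conjecture holds, and a proof of that conjecture has been announced [P].

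### New results

**Theorem 1.** *There are a finite union of unit intervals $\Omega\subset\mathbb R$ and a finite union of unit squares $\Sigma\subset\mathbb R^2$ such that $\Omega\times\Sigma$ is spectral in $\mathbb R^3$, while $\Omega$ is not spectral and does not tile $\mathbb R$ by translations. Consequently the product conjecture fails for every $(m,n)\neq(1,1)$.*

**Theorem 2.** *Let $\mathcal F$ be a family of nonempty subsets of $\{1,\dots,n\}$ that is closed under unions. There are finite unions of unit squares $\Omega_1,\dots,\Omega_n\subset\mathbb R^2$ such that, for nonempty $T\subset\{1,\dots,n\}$,*
$$\prod_{i\in T}\Omega_i\ \text{ is spectral}\iff T\in\mathcal F .$$
*In particular, the product of two non-spectral planar sets can be spectral.*

The case $(1,1)$ is not settled here. Both theorems follow from a finite statement.

**Theorem 3.** *For every integer $R\ge1$ there are integers $N,M$ coprime to $R$, a prime $\ell_0\mid N$, and sets $A\subset\mathbb Z_N$, $B\subset\mathbb Z_M^2$ such that:*

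1. *$B$ and $A\times B$ are spectral.*
2. *If $C$ is a subset of a finite abelian group and $\ell_0\nmid|C|$, then $A\times C$ is not spectral. In particular, $A$ is not spectral.*
3. *$A$ does not tile $\mathbb Z_N$.*
4. *Every prime factor of $|A||B|$ divides $NM$.*

### Method

The set $A$ is made of layers, each a copy of one of two tiles $A_1,A_2$. A divisibility obstruction prevents these tiles from having a common spectrum. We show that $A_1\times B$ and $A_2\times B$ nevertheless have one.

Finding it amounts to solving a system of linear equations in projections on $\mathbb C^B$ whose ranges are spanned by orthogonal characters (Proposition 9). The system has no solution in the numbers $0$ and $1$, because certain sums of the unknowns are forced to be non-integers. Non-commuting projections, however, can add up to non-integer scalars. Sections 2 and 3 produce such projections, and Section 4 uses them to solve the system.

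Layered constructions go back to [KM, FMM]. Fan and Kiss [FK] recently layered two tiles to obtain a positive-definite weak tile in a cyclic group that is neither spectral nor a tile. Our $A$ has the same general shape, and it too fails to be spectral or to tile because of cyclotomic divisibility. Our use of overlapping orthogonal bases is in the spirit of Kochen and Specker [KS]. Scalar sums of projections are studied in [KRS].

**Notation.** We write $e(t)=e^{2\pi it}$ and $[n]=\{0,\dots,n-1\}$. All projections are orthogonal projections. A *list* is a finite sequence, with repetitions allowed. We often use the fact that if a sum of projections is a projection, then the summands are pairwise orthogonal and each is dominated by the sum.

## 2. A set with three spectra

Identify $(a,b)\in\mathbb Z_{\ell^2}^2$ with the character $(x,y)\mapsto e((ax+by)/\ell^2)$, and put
$$\theta_1=(1,0),\qquad\theta_2=(0,1),\qquad\theta_3=(\ell,\ell).$$

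**Lemma 4.** *Let $\ell$ be an odd prime, let $m,n\ge2\ell$, and put $\Gamma=(\mathbb Z_m\times\mathbb Z_n)^2$. There are a set $B_\ell\subset\mathbb Z_{\ell^2}^2\times\Gamma$ of size $\ell mn$ and subgroups $K_1,K_2,K_3\le\widehat\Gamma$ of order $mn$ such that each*
$$\Lambda_i=\{j\theta_i:j\in[\ell]\}\times K_i\qquad(i=1,2,3)$$
*is a spectrum of $B_\ell$.*

*Proof.* We first choose a matrix $\sigma:\mathbb Z_m\times\mathbb Z_n\to\{0,1,2\}$ with two properties:

- in each row, the number of entries different from $0$ is divisible by $\ell$;
- in each column, the number of entries different from $1$ is divisible by $\ell$.

To do so, split the rows into two groups of size at least $\ell$, and likewise the columns. In the two diagonal blocks put $(n\bmod\ell)$ zeros in each row. In the two off-diagonal blocks put $(m\bmod \ell)$ ones in each column. Put $2$ everywhere else.

For $(z,w,c)\in Y=\mathbb Z_m\times\mathbb Z_n\times\mathbb Z_\ell$, define elements of $\mathbb Z_\ell$ by
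$$f=\sigma(z,w)\,c,\qquad g=(1-\sigma(z,w))\,c.$$

Fix $z$ and a value of $f$. Each $w$ with $\sigma(z,w)\ne0$ contributes exactly one point with that value. Every other $w$ contributes $0$ or $\ell$ such points. So the value is taken a multiple of $\ell$ times.

We can therefore split the $\ell n$ points with the given $z$ into $n$ blocks of size $\ell$, with $f$ constant on each block. Label these blocks by $w'\in\mathbb Z_n$. Label the points of each block by the $\ell$ residues $x\in\mathbb Z_{\ell^2}$ with $x\equiv f\pmod\ell$.

In the same way, split the $\ell m$ points with a given $w$ into $m$ blocks of size $\ell$ on which $g$ is constant. Label the blocks by $z'\in\mathbb Z_m$, and the points of each block by the $\ell$ residues $y\in\mathbb Z_{\ell^2}$ with $y\equiv g\pmod \ell$.

Let $B_\ell$ be the image of $Y$ under $(z,w,c)\mapsto(x,y,z,w,z',w')$. This map is injective because $x+y\equiv c\pmod\ell$. Let $K_1,K_2,K_3$ consist of the characters of $\Gamma$ that depend only on $(z,w')$, on $(z',w)$, and on $(z,w)$, respectively.

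For each $i$, the corresponding pair of coordinates takes each of its $mn$ values on exactly $\ell$ points of $B_\ell$. On these $\ell$ points, the values of $\theta_i$ are the $\ell$-th roots of unity multiplied by a common factor. Thus two elements of $\Lambda_i$ with different $j$ are orthogonal on each such $\ell$-point set. Two distinct elements with the same $j$ are orthogonal on $B_\ell$ by the orthogonality of the characters of $\mathbb Z_m\times\mathbb Z_n$. Finally, $|\Lambda_i|=|B_\ell|$. ∎

### Choice of parameters

Let $X>R$ be a sufficiently large integer. All implied constants below are absolute.

By the prime number theorem we can choose $700$ distinct primes in $(X,2X]$. Let $p$ be the product of $300$ of them, $q$ the product of $200$ others, and $r$ the product of the remaining $200$. From now on, $\ell$ and $\ell'$ denote prime factors of $pqr$.

Choose further primes $s$ and $m_\ell,n_\ell$ (for $\ell\mid pqr$) in $(4X,8X]$, all distinct. Put $L_\ell=m_\ell n_\ell$, and let $B_\ell$ be given by Lemma 4 with $m=m_\ell$ and $n=n_\ell$. By the Chinese remainder theorem,
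$$B=\prod_{\ell}B_\ell\subset\mathbb Z_M^2,\qquad M=\prod_\ell\ell^2L_\ell .$$
The set $B$ is spectral.

Put $D=X^{14}$. The three numbers $p/q$, $qr/p$, $p/r$ are all of order $X^{100}$. For large $X$, therefore,
$$\text{each of }\ \frac pq,\ \frac{qr}p,\ \frac pr\ \text{ lies in }[D^5,q],\text{ and the ratio of any two is at most }D.\tag{1}$$

## 3. Formal sums of projections

We work on $\mathbb C^B=\bigotimes_\ell\mathbb C^{B_\ell}$, with identity operator $I$.

For $d\mid pqr$, let $\mathcal C_d$ be the set of projections $P\otimes\mathrm{id}$, where $P$ acts on $\bigotimes_{\ell\mid d}\mathbb C^{B_\ell}$ and its range has an orthogonal basis of restrictions of characters. We allow $P=0$, and $\mathcal C_1=\{0,I\}$. Put
$$\mathcal A_d=\{P:\ P\in\mathcal C_d\text{ and }I-P\in\mathcal C_d\}.$$
These classes have the following properties.

- $0,I\in\mathcal A_d$. If $d\mid d'$, then $\mathcal C_d\subset\mathcal C_{d'}$ and $\mathcal A_d\subset\mathcal A_{d'}$. This is because every $B_\ell$ is spectral.
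- $\mathcal C_d$ is closed under sums of pairwise orthogonal members.
- Let $d,d'$ be coprime. Then $P\in\mathcal C_d$ and $P'\in\mathcal C_{d'}$ commute, and $PP'\in\mathcal C_{dd'}$. The same holds with $\mathcal A$ in place of $\mathcal C$, since $I-PP'=(I-P)+P(I-P')$.

We need to record not only that an identity between projections holds, but also how many orthogonal splittings it takes to derive it.

Consider the free abelian group on symbols $\langle P\rangle$, one for each nonzero projection on $\mathbb C^B$, and set $\langle0\rangle=0$. For a list $\mathbf P$, let $\langle\mathbf P\rangle$ be the sum of the symbols of its entries. *Evaluation* is the homomorphism $\langle P\rangle\mapsto P$. A *$d$-relation* is an element
$$\pm\big(\langle P+P'\rangle-\langle P\rangle-\langle P'\rangle\big)\quad\text{with}\quad P,\ P',\ P+P'\in\mathcal A_d .$$
Relations evaluate to zero.

**Lemma 5.** *For each $\ell$ there is a list $\mathbf X_\ell$ of $L_\ell^2=O(X^4)$ members of $\mathcal A_\ell$ such that, with $x_\ell=\langle\mathbf X_\ell\rangle$, the element*
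$$\ell x_\ell-L_\ell\langle I\rangle$$
*is a sum of $O(X^7)$ $\ell$-relations. In particular, $x_\ell$ evaluates to $(L_\ell/\ell)I$.*

*Proof.* Write $L=L_\ell$. For $\eta\in\mathbb Z_{\ell^2}^2$ and $\kappa\in\widehat\Gamma$, let $P_{\eta,\kappa}\in\mathcal C_\ell$ be the projection corresponding to the single character $(\eta,\kappa)$.

Every translate of $\Lambda_i$ is a spectrum of $B_\ell$. The corresponding $\ell L$ projections add up to $I$, and all their partial sums lie in $\mathcal A_\ell$. So the sum of their symbols differs from $\langle I\rangle$ by at most $\ell L$ relations. In particular, every $P_{\eta,\kappa}$ lies in $\mathcal A_\ell$.

Put $\xi(\eta)=\sum_{\kappa\in\widehat\Gamma}\langle P_{\eta,\kappa}\rangle$. Summing over the $L$ cosets of $K_i$ shows that, for all $\eta$ and $i$,
$$\sum_{j\in[\ell]}\xi(\eta+j\theta_i)-L\langle I\rangle\quad\text{is a sum of at most }\ell L^2\text{ relations.}\tag{2}$$
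Subtracting (2) at $\eta$ from (2) at $\eta+\theta_i$ shows that $\xi(\eta+\ell\theta_i)-\xi(\eta)$ is a sum of at most $2\ell L^2$ relations. Since $\theta_3=\ell\theta_1+\ell\theta_2$, the element $\xi(j\theta_3)-\xi(0)$ is a sum of at most $4j\ell L^2$ relations.

Now (2) with $i=3$ and $\eta=0$ shows that $\ell\xi(0)-L\langle I\rangle$ is a sum of at most $2\ell^3L^2=O(X^7)$ relations. Take $\mathbf X_\ell=(P_{0,\kappa})_{\kappa\in\widehat\Gamma}$. ∎

Define $\|x\|_d$ to be the least $c$ such that $x$ is an integer multiple of $\langle I\rangle$ plus $c$ terms, each of which is a $d$-relation or $\pm x_\ell$ with $\ell\mid d$. If there is no such expression, put $\|x\|_d=\infty$. We call this quantity the *norm* of $x$. It is subadditive, and it does not increase when $d$ is replaced by a multiple.

For a list we write $\|\mathbf P\|_d=\|\langle\mathbf P\rangle\|_d$. If $\mathbf P$ is a list of $h$ members of $\mathcal A_d$, then
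$$\|(I-P)_{P\in\mathbf P}\|_d\le\|\mathbf P\|_d+h.\tag{3}$$

Let $t\in\frac1d\mathbb Z$. Since $\ell\nmid L_\ell$, there are $k_\ell\in[\ell]$ with
$$\sum_{\ell\mid d}k_\ell L_\ell/\ell\equiv t\pmod1.$$
The *standard list* $\mathbf R_d(t)$ consists of $k_\ell$ copies of $\mathbf X_\ell$ for each $\ell\mid d$.

**Lemma 6.** *For large $X$, the following hold.*

*(a) If $\|x\|_d<\infty$, then $x$ evaluates to $tI$ for some $t\in\frac1d\mathbb Z$. If moreover $t\in\mathbb Z$, then $x-t\langle I\rangle$ is a sum of at most $D\|x\|_d$ $d$-relations.*

*(b) The list $\mathbf R_d(t)$ has at most $D$ entries, and $\|\mathbf R_d(t)\|_d\le D$. Its sum is $\rho I$, where $0\le\rho\le D$ and $\rho\equiv t\pmod 1$.*

*(c) Let $d,d'$ be coprime. Let $\mathbf F$ be a list of at most $c$ members of $\mathcal A_d$ with $\|\mathbf F\|_d\le c$, and let $\mathbf R=\mathbf R_{d'}(t)$. Then*
$$\|(FP)_{F\in\mathbf F,\,P\in\mathbf R}\|_{dd'}\le cD.$$

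*Proof.* (a) Write $x$ as $n\langle I\rangle+\sum_{\ell\mid d} k_\ell x_\ell$ plus $h$ relations, where $h+\sum|k_\ell|\le\|x\|_d$. Then $x$ evaluates to $tI$ with $t=n+\sum k_\ell L_\ell/\ell$. If $t$ is an integer, then $\ell\mid k_\ell$ for every $\ell$. Applying Lemma 5 $|k_\ell|/\ell$ times for each $\ell$ proves the claim.

(b) The list has $O(X^5)$ entries, and its symbol is a sum of $O(X)$ elements $x_\ell$. Its sum is given by Lemma 5.

(c) Multiply symbols from $\mathcal A_d$ by symbols from $\mathcal A_{d'}$ using $\langle P\rangle\langle P'\rangle=\langle PP'\rangle$, and extend bilinearly. A relation on either side, multiplied by a single symbol on the other, is a $dd'$-relation.

Let $\ell\mid d$ and $\ell'\mid d'$. Choose integers $a,a'=O(X)$ with $a\ell+a'\ell'=1$. Then
$$x_\ell x_{\ell'}=a\,(\ell x_\ell)\,x_{\ell'}+a'\,x_\ell\,(\ell'x_{\ell'}).$$
By Lemma 5, $(\ell x_\ell)x_{\ell'}$ equals $L_\ell x_{\ell'}$ plus $O(X^{11})$ relations, and similarly for the other product. Hence $\|x_\ell x_{\ell'}\|_{dd'}=O(X^{12})$.

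Now write $\langle\mathbf F\rangle$ as $n\langle I\rangle$ plus at most $c$ terms, each a $d$-relation or $\pm x_\ell$. Evaluation shows that $n=O(cX)$. A $d$-relation times $x_{\ell'}$ has norm $O(X^4)$. Therefore $\|\langle\mathbf F\rangle x_{\ell'}\|_{dd'}=O(cX^{12})$. Since $\langle\mathbf R\rangle$ is a sum of $O(X)$ elements $x_{\ell'}$, the required norm is $O(cX^{13})$, which is at most $cD$ for large $X$. ∎

## 4. Solving the system of projections

Call a projection *proper* if it is neither $0$ nor $I$. For $c\ge1$, a *$(d,\alpha,c)$-frame* is a list $\mathbf F$ in $\mathcal A_d$ such that

- the sum of $\mathbf F$ is $\alpha I$,
- $\mathbf F$ has at most $c$ proper entries, and
- $\|\mathbf F\|_d\le c$.

Suppose such a frame has $a$ entries equal to $I$. Then the list of its proper entries has norm at most $c$ and sum $\tau I$, where $\tau=\alpha-a\in[0,c]$.

**Lemma 7.** *Let $d,d'$ be coprime divisors of $pqr$, and let $(F_i)_i$ be a $(d,\alpha,c)$-frame. Let $\beta\in\frac1{d'}\mathbb Z$ be such that $b=\alpha\beta$ is an integer. Assume that*
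$$\alpha\ge2c,\qquad 9cD\le\beta\le D\alpha .$$
*Put $d_i=dd'$ if $F_i=I$, and $d_i=d'$ otherwise. Then there are $(d_i,\beta,9cD)$-frames $(E_{ik})_{k\in[b]}$, one for each $i$, such that*
$$\sum_iF_iE_{ik}=I\qquad\text{for every }k\in[b].\tag{4}$$

*Proof.* Number the indices with $F_i=I$ as $1,\dots,a$, and call them *full*. Call $i$ proper if $F_i$ is proper. We have $a\ge\alpha-c\ge\alpha/2\ge1$. Put $\tau=\alpha-a$.

Let $\mathbf R=\mathbf R_{d'}(\beta)$ have sum $\rho I$, and put $n=\beta-\rho$. Then $n$ is an integer and $0\le n\le2Da$.

We build the matrix $(E_{ik})$ one column at a time. Entries that are not mentioned are zero. Every column will visibly satisfy (4), and the entries of row $i$ will lie in $\mathcal A_{d_i}$.

*Step 1.* For a full index $j$, a *batch at $j$* consists of one column for each proper $i$, with $I$ in row $i$ and $I-F_i$ in row $j$. Create $n$ batches in total, with at most $2D$ at each full index.

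*Step 2.* For each proper $i$ and each entry $P$ of $\mathbf R$, create a column with $P$ in row $i$ and $I-F_iP$ in row $1$.

Each proper row now consists of $n$ copies of $I$, the list $\mathbf R$, and zeros. It is a $(d',\beta,D)$-frame, and it will receive only zeros from now on.

Each full row has at most $3cD$ nonzero entries. By (3) and Lemma 6(c), its norm $\|\cdot\|_{dd'}$ is at most $2D\cdot2c+2cD=6cD$. By Lemma 6(a), the sum of the full row $j$ is $y_jI$ for some $y_j\in\frac1{dd'}\mathbb Z$.

*Step 3.* For $1\le j<a$, and for each entry $P$ of
$$\mathbf R_{dd'}\Big(\sum_{h=1}^j(\beta-y_h)\Big),$$
create a column with $P$ in row $j$ and $I-P$ in row $j+1$.

Each full row now has at most $3cD+2D\le5cD$ nonzero entries, and norm at most $6cD+3D\le9cD$. Write the sum of row $j$ as $t_jI$, so that $0\le t_j\le5cD\le\beta$. By construction, $t_j\equiv\beta\pmod1$ for $j<a$.

Summing (4) over the columns created so far shows that their number is $\tau\beta+\sum_jt_j$. This is an integer, and so is $\tau\beta+a\beta=b$. Hence $t_a\equiv\beta\pmod1$ as well.

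*Step 4.* For each full $j$, create $\beta-t_j$ columns with $I$ in row $j$.

The full rows are now $(dd',\beta,9cD)$-frames, and there are exactly $\tau\beta+a\beta=b$ columns.

Rows with $F_i=0$ do not affect (4). Fill each of them with $n$ copies of $I$, the list $\mathbf R$, and zeros. There is room for this because $n+D\le2\beta\le b$. ∎

The next lemma is the reason for counting relations.

**Lemma 8.** *Let $(G_j)_{j\in[q]}$ be a $(d,p/r,c)$-frame with $p/r\ge3cD$. Then there are $Q_{ijk}\in\mathcal C_d$, indexed by $i\in[p]$, $j\in[q]$, $k\in[r]$, such that*
$$\sum_iQ_{ijk}=G_j\quad\text{for all }j,k,\qquad\qquad\sum_{j,k}Q_{ijk}=I\quad\text{for all }i.$$

*Proof.* We need a matrix over $\mathcal C_d$ whose row sums are the $G_j$, each repeated $r$ times, and which has $p$ columns, each with sum $I$.

Let $a$ be the number of $G_j$ equal to $I$. Then $a\ge p/r-c\ge2cD$. Let $\mathbf P$ list the proper $G_j$, each repeated $r$ times. Its sum is $(p-ra)I$, and $\|\mathbf P\|_d\le rc$. By Lemma 6(a),
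$$\langle\mathbf P\rangle-(p-ra)\langle I\rangle\tag{5}$$
is a sum of at most $rcD$ $d$-relations, which we may assume to be nonzero.

Represent a relation $\langle P+P'\rangle-\langle P\rangle-\langle P'\rangle$ by the $1\times2$ matrix with entries $P,P'$. Represent its negative by the $2\times1$ matrix with the same entries. Form the block diagonal matrix of all these blocks.

This matrix has at most $2rcD\le ra$ rows, and its row and column sums are nonzero members of $\mathcal A_d$. The total symbol of its row sums, minus the total symbol of its column sums, equals (5).

The symbols are free generators, and $I$ does not occur in $\mathbf P$. Hence there is a list $\mathbf S$ in $\mathcal A_d$, of some length $h\le ra$, such that

- the row sums are the entries of $\mathbf P$ together with those of $\mathbf S$;
- the column sums are $p-ra$ copies of $I$ together with the entries of $\mathbf S$.

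Assign to each entry $S$ of $\mathbf S$ its own row and its own column with sum $S$. Add $I-S$ to the matrix entry where they cross. That entry was dominated by $S$, so the new entry lies in $\mathcal C_d$. The row and the column now both have sum $I$.

Finally, append $ra-h$ diagonal $1\times1$ blocks equal to $I$, and append $r$ zero rows for each $j$ with $G_j=0$. After reordering the rows, the matrix is as required. ∎

**Proposition 9.** *Let $i,i'$ range over $[p]$, let $j,j'$ range over $[q]$, and let $k,k'$ range over $[r]$. There are projections*
$$F(i,j),\qquad E(i,j,k),\qquad G(i,j,k,j'),\qquad Q(i,j,k,i',j',k')$$
*in $\mathcal C_{pqr}$ such that, for all values of the free indices,*
$$\sum_jF(i,j)=I,\qquad\sum_kG(i,j,k,j')=F(i,j),\qquad\sum_{i'}Q(i,j,k,i',j',k')=G(i,j,k,j'),\tag{6}$$
$$\sum_iE(i,j,k)=I,\qquad\sum_{j',k'}Q(i,j,k,i',j',k')=E(i,j,k).\tag{7}$$

*Proof.* We apply Lemma 7 three times and Lemma 8 once. The parameter $c$ never exceeds $(9D)^3$, so the numerical hypotheses follow from (1) for large $X$.

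First apply Lemma 7 to the $(1,q,1)$-frame consisting of $q$ copies of $I$, indexed by $j$. Take $d'=q$ and $\beta=p/q$, so that $b=p$. We obtain $(q,p/q,9D)$-frames $(F(i,j))_{i\in[p]}$ with $\sum_jF(i,j)=I$.

Next, for each $j$, apply Lemma 7 to $(F(i,j))_i$. Take $d'=p$ and $\beta=qr/p$, so that $b=r$. We obtain $(d_{ij},qr/p,(9D)^2)$-frames $(E'(i,j,k))_{k\in[r]}$ with
$$\sum_iF(i,j)E'(i,j,k)=I.$$
Here $d_{ij}=pq$ if $F(i,j)=I$, and $d_{ij}=p$ otherwise.

Then, for each $(i,j)$, apply Lemma 7 to $(E'(i,j,k))_k$. Take $d'=r$ and $\beta=p/r$, so that $b=q$. We obtain $(d_{ijk},p/r,(9D)^3)$-frames $(G'(i,j,k,j'))_{j'\in[q]}$ with
$$\sum_kE'(i,j,k)G'(i,j,k,j')=I.$$
Here $d_{ijk}=d_{ij}r$ if $E'(i,j,k)=I$, and $d_{ijk}=r$ otherwise.

Finally, for each $(i,j,k)$, Lemma 8 gives projections $Q'(i,j,k,i',j',k')\in\mathcal C_{d_{ijk}}$ with $\sum_{i'}Q'=G'$ and $\sum_{j',k'}Q'=I$.

Set
$$E=FE',\qquad G=FE'G',\qquad Q=FE'Q'.$$
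The identities (6) and (7) follow at once. It remains to check that these products lie in $\mathcal C_{pqr}$.

Either $E'=I$ and $Q'\in\mathcal C_{d_{ij}r}$, or $E'\in\mathcal C_{d_{ij}}$ and $Q'\in\mathcal C_r$. In both cases $E'Q'\in\mathcal C_{d_{ij}r}$. If $F=I$, this shows that $Q\in\mathcal C_{pqr}$. Otherwise $E'Q'\in\mathcal C_{pr}$ and $F\in\mathcal C_q$, which gives the same conclusion. The same argument applies to $E$ and $G$. ∎

## 5. Proof of Theorem 3

For $d\in\{p,q,r\}$, identify $\mathbb Z_{d^2}$ with $\prod_{\ell\mid d}\mathbb Z_{\ell^2}$. Define two subsets of size $d$:
$$U_d=\prod_{\ell\mid d}\ell\,\mathbb Z_{\ell^2},\qquad V_d=\prod_{\ell\mid d}\{0,1,\dots,\ell-1\}.$$
Put
$$A_1=U_p\times V_q\times V_r,\qquad A_2=V_p\times U_q\times U_r,$$
$$A=\big(A_1\times\{0\}\big)\cup\big(A_2\times(\mathbb Z_s\setminus\{0\})\big).$$
Then $A$ lies in $\mathbb Z_{p^2}\times\mathbb Z_{q^2}\times\mathbb Z_{r^2}\times\mathbb Z_s\cong\mathbb Z_N$, where $N=(pqr)^2s$, and $|A|=pqrs$.

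All the chosen primes exceed $R$, so $N$ and $M$ are coprime to $R$. Assertion 4 is clear. Let $\ell_0$ be any prime factor of $p$.

### Assertion 1

We already know that $B$ is spectral.

Write the characters of $\mathbb Z_{\ell^2}$ as $x\mapsto e((u_\ell+\ell v_\ell)x/\ell^2)$, with $u_\ell,v_\ell\in[\ell]$. A character of $\mathbb Z_{d^2}$ is then a pair $(u,v)$ of elements of $\prod_{\ell\mid d}[\ell]$, a set which we identify with $[d]$. Summing a geometric series in one coordinate $\ell$ gives two facts:

- characters with different $u$ are orthogonal on $U_d$;
- characters with the same $u$ and different $v$ are orthogonal on $V_d$.

Write a character $\lambda$ of $\mathbb Z_{p^2}\times\mathbb Z_{q^2}\times\mathbb Z_{r^2}$ as $((i,i'),(j,j'),(k,k'))$. Let $Q(\lambda)$ be the corresponding projection from Proposition 9.

**Claim.** *If $\lambda\ne\mu$ and $Q(\lambda)Q(\mu)\ne0$, then $\lambda$ and $\mu$ are orthogonal on both $A_1$ and $A_2$.*

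Assume that $Q(\lambda)Q(\mu)\ne0$. By (6) and (7), we have $Q\le G\le F$ and $Q\le E$ at matching indices.

Suppose that $\lambda,\mu$ are not orthogonal on $A_1$. Then they are not orthogonal on any of its three factors. We deduce in turn that they have

- the same $i$, from the factor $U_p$;
- the same $j$, since the $F(i,j)$ for fixed $i$ are pairwise orthogonal;
- the same $j'$, from the factor $V_q$;
- the same $k$, since the $G(i,j,k,j')$ for fixed $i,j,j'$ are pairwise orthogonal;
- the same $k'$, from the factor $V_r$;
- the same $i'$, by the last identity in (6).

Thus $\lambda=\mu$.

Suppose instead that $\lambda,\mu$ are not orthogonal on $A_2$. The factors $U_q$ and $U_r$ show that they have the same $j$ and $k$. The first identity in (7) then gives the same $i$. The factor $V_p$ gives the same $i'$, and the second identity in (7) gives the same $(j',k')$. Again $\lambda=\mu$. This proves the claim.

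For each $\lambda$, choose a set $\Xi_\lambda$ of characters of $\mathbb Z_M^2$ whose restrictions to $B$ form an orthogonal basis of the range of $Q(\lambda)$. Let
$$\Lambda=\{(\lambda,\chi):\chi\in\Xi_\lambda\}.$$
By (6), $\sum_\lambda Q(\lambda)=pqr\,I$. Taking traces gives $|\Lambda|=pqr|B|$.

Consider distinct elements $(\lambda,\chi)$ and $(\mu,\psi)$ of $\Lambda$. If $\lambda=\mu$ or $Q(\lambda)Q(\mu)=0$, then $\chi$ and $\psi$ are orthogonal on $B$. Otherwise the claim applies. Hence $\Lambda$ is a spectrum of both $A_1\times B$ and $A_2\times B$.

It follows that $\Lambda\times\widehat{\mathbb Z_s}$ is a spectrum of $A\times B$. Indeed, it has $|A||B|$ elements. Two elements with different $\Lambda$-components are orthogonal on each of the $s$ layers. Two distinct elements with the same $\Lambda$-component are orthogonal because all the layers have the same size.

### Assertion 2

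Write $\ell=\ell_0$, and suppose that $\Lambda'$ is a spectrum of $A\times C$. The character matrix is square with orthogonal rows of equal length, so its columns are orthogonal too. Thus $\sum_{\lambda\in\Lambda'}\lambda(g)=0$ for every nonzero difference $g$ of two points of $A\times C$.

Let $g$ have coordinate $1$ in the factor $\mathbb Z_{\ell^2}$ of $\mathbb Z_N$, and all other coordinates zero. Then $g$ is a difference within an $A_2$-layer, and $\ell g$ is a difference within the $A_1$-layer.

Write $\lambda(g)=e(n_\lambda/\ell^2)$ with $n_\lambda\in[\ell^2]$. The polynomial $\sum_\lambda z^{n_\lambda}$ vanishes at $e(1/\ell^2)$ and at $e(1/\ell)$. It is therefore divisible in $\mathbb Z[z]$ by the product $\Phi_\ell\Phi_{\ell^2}$ of cyclotomic polynomials. Setting $z=1$ gives
$$\ell^2\ \big|\ |\Lambda'|=pqrs\,|C|.$$
Since $pqrs$ is square-free, $\ell$ divides $|C|$.

### Assertion 3

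Again write $\ell=\ell_0$. A character of $\mathbb Z_N$ of order $\ell$ or $\ell^2$ depends only on the coordinate in $\mathbb Z_{\ell^2}$. If it has order $\ell$, its sum is nonzero on $A_1$ and zero on $A_2$. If it has order $\ell^2$, its sum is zero on $A_1$ and nonzero on $A_2$. In both cases its sum over $A$ is nonzero.

If $A\oplus T=\mathbb Z_N$, these characters must therefore sum to zero over $T$. Then $\Phi_\ell\Phi_{\ell^2}$ divides $\sum_{t\in T}z^t$, so $\ell^2$ divides $|T|=pqr$. This is false. ∎

## 6. Passage to Euclidean space

Identify a nonempty set $C\subset\mathbb Z_{n_1}\times\dots\times\mathbb Z_{n_d}$ with a subset of $[n_1]\times\dots\times[n_d]$, and put
$$\Omega_k(C)=C+\big(n_1[k]\times\dots\times n_d[k]\big)+[0,1)^d .$$
Clearly $\Omega_k(C\times C')=\Omega_k(C)\times\Omega_k(C')$. We use the following published result.

**Transference theorem** (Kolountzakis and Matolcsi [KM, Theorems 4.1 and 4.2]). *For all sufficiently large $k$, the set $\Omega_k(C)$ is spectral in $\mathbb R^d$ if and only if $C$ is spectral in $\mathbb Z_{n_1}\times\dots\times\mathbb Z_{n_d}$.*

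### Proof of Theorem 1

Take $A,B$ from Theorem 3. Put $\Omega=\Omega_k(A)$ and $\Sigma=\Omega_k(B)$, with $k\ge2^N$ sufficiently large. By transference, $\Omega\times\Sigma$ is spectral and $\Omega$ is not.

Suppose that $\Omega$ tiles $\mathbb R$ with translation set $T$. Choose $x$ such that the tiling identity holds at every point of $x+\mathbb Z$. Then $A+N[k]$ tiles $\mathbb Z$ with translation set $T_0=\{-\lfloor x-t\rfloor:t\in T\}$. Hence $A\oplus T_1=\mathbb Z$, where $T_1=T_0+N[k]$.

We now use Newman's pigeonhole argument [N]. Since $A\subset[N]$, any $N$ consecutive values of $1_{T_1}$ determine all its other values. So $T_1$ has a period $h\le2^N\le k$. Therefore
$$T_1=T_0+N[k]+h\mathbb Z\supset T_0+N\mathbb Z\supset T_1 .$$
Thus $T_1$ is $N$-periodic, and $A$ tiles $\mathbb Z_N$. This contradicts Theorem 3.

Finally, let $m\ge1$ and $n\ge2$. The sets $\Omega\times[0,1)^{m-1}$ and $\Sigma\times[0,1)^{n-2}$ have a spectral product. The first is not spectral, because by [GL1] the product of a set with an interval is spectral only if the set is. Interchanging the factors covers the remaining pairs $(m,n)\ne(1,1)$. ∎

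### Proof of Theorem 2

Let $S$ range over the nonempty subsets of $\{1,\dots,n\}$ that are not in $\mathcal F$. Since $\mathcal F$ is closed under unions, each such $S$ has an element $i(S)$ that lies in no member of $\mathcal F$ contained in $S$.

Apply Theorem 3 repeatedly to obtain sets $A^S\subset\mathbb Z_{N_S}$ and $B^S\subset\mathbb Z_{M_S}^2$, with the numbers $N_SM_S$ pairwise coprime. Put
$$C_i=\prod_{S:\ i(S)=i}A^S\ \times\prod_{S:\ i\notin S}B^S ,$$
where an empty product is a single point. Each $S$ contributes at most one factor to $C_i$. By the Chinese remainder theorem, $C_i$ therefore lies in a product of two cyclic groups. Write $C_T=\prod_{i\in T}C_i$.

Suppose that $T\in\mathcal F$. Each $A^S$ occurs at most once in $C_T$. If it occurs, then $i(S)\in T$, so $T\not\subset S$, and $B^S$ occurs as well. Thus $C_T$ is a product of sets of the forms $A^S\times B^S$ and $B^S$, and it is spectral.

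Suppose that $T\notin\mathcal F$ is nonempty. Then $A^T$ occurs once in $C_T$, and $B^T$ does not occur. By assertion 4 of Theorem 3, all the other factors have size coprime to $N_T$. By assertion 2, $C_T$ is not spectral.

Take $\Omega_i=\Omega_k(C_i)$, with $k$ large enough for the transference theorem to apply to all the finitely many sets $C_T$. ∎
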